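\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of the unfolding of a two-fold cycle]
{A short proof of the generic unfolding of a two-fold cycle of planar
Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novaes, Teixeira and Zeli described the two-parameter unfolding of a cycle
that joins a visible two-fold singularity of a planar Filippov system to
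itself. We derive their bifurcation diagram from the graph of one function of
one variable. Every crossing cycle, sliding cycle and connection in the diagram
is an intersection of this graph with a horizontal line. The function is
monotone or unimodal, and the five bifurcation curves are its values at marked
points. The proof needs only $C^2$ vector fields. It also excludes further
cycles and gives the leading term of all five curves.
\end{abstract}

\maketitle

\section{Introduction}

Models with dry friction or relay control lead to vector fields that jump
across a curve. Their trajectories are usually defined by Filippov's convention
\cite{F}, which allows motion along that curve. In the plane, the generic
bifurcations of low codimension were studied in \cite{KRG,GST}. One of them,
the bifurcation of a critical crossing cycle, was analyzed in detail in
\cite{FPT}.

This paper concerns the next degeneracy, a cycle through a point where both
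vector fields have a visible fold. Novaes, Teixeira and Zeli \cite{NTZ} called
it a \emph{simple two-fold cycle}, showed that it has codimension two, and
obtained its bifurcation diagram, which has nine open regions and nine boundary
curves. Our goal is a simpler proof of these results.

The survey in \cite[Section~2]{FC} records the bound of two crossing limit
cycles near such a loop in \cite{LHZ}, and related diagrams in \cite{WHW}. The
method of \cite{NTZ} was extended to polycycles in \cite{AGN}, which refers to
\cite{NTZ} for the present case. Symmetric systems are treated in \cite{CLL},
where the cycles and connections are found with different maps and a
decomposition theorem is used to determine which of them coexist.

The proof in \cite{NTZ} puts the folds in normal form and composes four
transition maps into a displacement function. It finds the double zero of this
function as a contact between level curves, splits it by the Morse lemma, and
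solves one more implicit equation for each critical crossing curve. The sliding
objects are treated separately, by continuity.

We instead extend the displacement function over the sliding segment, by
freezing each half-return map at its fold. The resulting function $G$ starts at
$0$ and either decreases, or increases once and then decreases. If $\be$ is the
splitting parameter, the objects in the diagram correspond to the solutions of
\[
G(x)=\be .
\]
The position of $x$ gives the type of the object, and the sign of $G'(x)$ gives
the stability of a cycle. The existence and order of the bifurcation curves,
and all eighteen cases, can then be read from Figure~\ref{fig}.

The parameters and the ordinary displacement function come from \cite{NTZ},
but no result of that paper is used in the proofs. The variational formula in
Lemma~\ref{lem:PQ} is classical, and such formulas were applied at folds in
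\cite{FPT,CLL}. Return maps that are constant on a sliding segment are standard
\cite{BBCK}, as is the time reversal that we use \cite{FC,CLL}. The
perturbation in Section~\ref{sec:A} is a rotation of the vector field in the
spirit of \cite{D}. Our contribution is the reduction of the whole diagram to
$G$.

Section~\ref{sec:basic} fixes the terminology and Section~\ref{sec:main} states
Theorems~\ref{thmA} and~\ref{thmB}. In Section~\ref{sec:prel} we construct $G$
and relate it to the dynamics. The theorems are proved in
Sections~\ref{sec:A} and~\ref{sec:B}. An example and some final comments occupy
Sections~\ref{sec:ex} and~\ref{sec:end}.

\section{Basic notions on Filippov systems}\label{sec:basic}

Let $U\subset\R^2$ be a bounded open set and let $r\ge2$. We denote by $\Omega$
the Banach space of pairs $Z=(X,Y)$ of $C^r$ vector fields on $U$ with bounded
derivatives up to order $r$. The field $X=(X^1,X^2)$ acts on $y>0$ and
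$Y=(Y^1,Y^2)$ acts on $y<0$. A point $(x,0)$ of the switching line
$\Sigma=\{y=0\}$ is written simply as $x$. We use freely that the flow
$\varphi_X(t,z)$ is of class $C^r$ in $(t,z,X)$.

Trajectories cross $\Sigma$ where $X^2Y^2>0$. Where $X^2Y^2<0$ they may move
along $\Sigma$, following the sliding equation
\begin{equation}\label{slide}
\dot x=\frac{N(x)}{Y^2(x)-X^2(x)},\qquad N=X^1Y^2-Y^1X^2 .
\end{equation}
A zero of $N$ in this region is a \emph{pseudo equilibrium}. It is called stable
or unstable according to its stability for \eqref{slide}. A point of $\Sigma$
is a \emph{visible fold} of $X$ if $X^2=0$ and $X^1\pa_xX^2>0$ there, and of
$Y$ if $Y^2=0$ and $Y^1\pa_xY^2<0$. It is a \emph{two-fold} if it is a fold of
both fields, and a \emph{regular-fold} if the other field is transversal to
$\Sigma$.

A \emph{cycle} is a nonconstant closed trajectory. It is a \emph{crossing
cycle} if it meets $\Sigma$ only at crossing points, and a \emph{sliding cycle}
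if it contains a segment of $\Sigma$. It is a \emph{critical crossing cycle} if
it changes half-plane at a regular-fold and otherwise meets $\Sigma$ only at
crossing points. Such a cycle is \emph{stable} if trajectories starting near it
stay near it and converge to it. It is \emph{unstable} if this holds in
negative time.

\subsection{Simple two-fold cycle}
A \emph{simple two-fold cycle} is a cycle whose only singular point is a
visible two-fold. As in \cite{NTZ}, we consider the following configuration.
\begin{itemize}
\item[$(C)$] The origin is a visible two-fold of $Z$, with $X^1(0)>0>Y^1(0)$.
The forward orbit of $X$ and the backward orbit of $Y$ through the origin first
return to $\Sigma$ at the same point $q>0$, and both do so transversally.
\end{itemize}
Thus $\pa_xX^2(0)$ and $\pa_xY^2(0)$ are positive, while $X^2(q)$ and $Y^2(q)$
are negative. The two arcs form a simple two-fold cycle.

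For $x$ near $0$, follow the orbit of $X$ through $x$ along the first arc, and
let $P(x)$ be its intersection with $\Sigma$ near $q$. Define $Q(x)$ in the
same way from the backward orbit of $Y$. Since $X$ and $Y$ are given on all of
$U$, these maps are defined on both sides of $0$. The \emph{displacement
function} is $f=P-Q$. Put $M=f''(0)/2$. The cycle is \emph{elementary} if
$M\neq0$, and is called \emph{stable} if $M>0$ and \emph{unstable} if $M<0$.

\section{Main results}\label{sec:main}

From now on $Z_0\in\Omega$ satisfies $(C)$, its two-fold cycle $\Gamma_0$ is
elementary, and $M$ refers to $Z_0$. An \emph{annulus} is an annular
neighborhood of $\Gamma_0$.

\subsection{Perturbation of the cycle}
By the Implicit Function Theorem, for $Z=(X,Y)$ near $Z_0$ the fields $X$ and
$Y$ have visible folds $p_X$ and $p_Y$ near $0$, which are $C^r$ functions of
$Z$. Likewise $P$ and $Q$ persist and are $C^r$ in $(x,Z)$. Put $q_X=P(p_X)$,
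$q_Y=Q(p_Y)$ and
\[
\eta(Z)=(\al,\be)=(p_Y-p_X,\;q_X-q_Y).
\]
In \cite{NTZ} the abscissa is translated so that $p_X=0$ and $p_Y=\al$.

\begin{mtheorem}\label{thmA}
For every sufficiently thin annulus $\A$ there is a neighborhood $\V$ of $Z_0$
such that, for each $Z\in\V$:
\begin{itemize}
\item[$(i)$] $Z$ has an elementary simple two-fold cycle in $\A$ if and only if
$\eta(Z)=(0,0)$;
\item[$(ii)$] $d\eta(Z):\Omega\to\R^2$ is surjective.
\end{itemize}
\end{mtheorem}

\subsection{Bifurcation diagram}
The diagram involves the following functions of $Z$:
\[
\ell=\tfrac12P''(p_X),\quad k=\tfrac12Q''(p_Y),\quad L=\ell-k,\quad
\theta=\frac{X^1\pa_xY^2}{X^1\pa_xY^2-Y^1\pa_xX^2}(p_X).
\]
Note that $0<\theta<1$ and $L(Z_0)=M$. We shall see that $\ell$ and $k$ are
negative.

\begin{mtheorem}\label{thmB}
Assume that $\Gamma_0$ is stable. For every sufficiently thin annulus $\A$
there are a neighborhood $\V$ of $Z_0$ and $C^1$ functions
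$\be_1,\dots,\be_5:\V\to\R$ with
\begin{equation}\label{order}
0<\be_4<\be_2<\be_1\ \text{ if }\al>0,\qquad
\be_3<\be_5<0\ \text{ if }\al<0,
\end{equation}
such that the following statements hold for $Z\in\V$.
\begin{itemize}
\item[$(i)$] If $\al=0$, the only singularity in $\A$ is the two-fold
$p_X=p_Y$. If $\al\ne0$, the singularities in $\A$ are the regular-folds
$p_X,p_Y$ and one pseudo equilibrium $p$ between them, which is stable for
$\al>0$ and unstable for $\al<0$.

\item[$(ii)$] The annulus contains the objects listed in Table~\ref{tab}, and
no other cycle. Here $\gamma_1$ is a stable crossing cycle, and the
singularities and the other listed objects lie in its exterior. The crossing
cycle $\gamma_2$ is unstable. The crossing cycle $\gamma_3$ attracts every
orbit that meets $\operatorname{int}(\gamma_3)\cap\A$, and the nearby exterior
orbits converge to it in negative time.

\item[$(iii)$] Uniformly on $\V$,
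\begin{gather*}
\be_1=\frac{k\ell}{L}\al^2+\CO(\al^3),\qquad
\be_2=-\ell\al^2+\CO(\al^3),\qquad
\be_3=k\al^2+\CO(\al^3),\\
\be_4=-\ell\theta^2\al^2+\CO(\al^3),\qquad
\be_5=k(1-\theta)^2\al^2+\CO(\al^3).
\end{gather*}

\item[$(iv)$] Let $Z_{\al,\be,\mu}$ be a $C^1$ family with $Z_{0,0,0}=Z_0$ and
$\eta(Z_{\al,\be,\mu})=(\al,\be)$, where $\mu$ is an optional parameter in a
Banach space. For small parameters, each $\be_i$ in Table~\ref{tab} can be
replaced by a $C^1$ curve $\hat\be_i(\al;\mu)$. These curves satisfy
\eqref{order} and $(iii)$, with the coefficients evaluated at $Z_{0,0,\mu}$.
\end{itemize}
\end{mtheorem}

\begin{table}[ht]
\small
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|l|}
\hline
$\al$ & $\be$ & Label in \cite{NTZ} & Objects in $\A$\\
\hline
 & $\be<0$ & $(c)$, $R_2$ & $\gamma_1$\\
 & $\be=0$ & $(d)$, $B_{23}$ & $\gamma_1$, connection from $p_X$ to $p_Y$\\
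 & $0<\be<\be_4$ & $(e)$, $R_3$ & $\gamma_1$, sliding connection from $p_X$ to $p_Y$\\
 & $\be=\be_4$ & $(f)$, $B_{34}$ & $\gamma_1$, connection from $p$ to $p_Y$\\
$\al>0$ & $\be_4<\be<\be_2$ & $(g)$, $R_4$ & $\gamma_1$, unstable sliding cycle through $p_Y$\\
 & $\be=\be_2$ & $(h)$, $B_{45}$ & $\gamma_1$, unstable critical crossing cycle through $p_Y$\\
 & $\be_2<\be<\be_1$ & $(i)$, $R_5$ & $\gamma_1$, $\gamma_2$\\
 & $\be=\be_1$ & $(j)$, $B_{56}$ & $\gamma_3$\\
 & $\be>\be_1$ & $(k)$, $R_6$ & no cycle\\
\hline
 & $\be>0$ & $(l)$, $B_{67}$ & no cycle\\
$\al=0$ & $\be=0$ & & the two-fold cycle\\
 & $\be<0$ & $(b)$, $B_{12}$ & $\gamma_1$\\
\hline
 & $\be>0$ & $(m)$, $R_7$ & no cycle\\
 & $\be=0$ & $(n)$, $B_{78}$ & connection from $p_X$ to $p_Y$\\
 & $\be_5<\be<0$ & $(o)$, $R_8$ & sliding connection from $p_X$ to $p_Y$\\
$\al<0$ & $\be=\be_5$ & $(p)$, $B_{89}$ & connection from $p_X$ to $p$\\
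 & $\be_3<\be<\be_5$ & $(q)$, $R_9$ & stable sliding cycle through $p_X$\\
 & $\be=\be_3$ & $(r)$, $B_{91}$ & stable critical crossing cycle through $p_X$\\
 & $\be<\be_3$ & $(a)$, $R_1$ & $\gamma_1$\\
\hline
\end{tabular}
\medskip
\caption{The unfolding of a stable two-fold cycle.}\label{tab}
\end{table}

The change $(x,y,t)\mapsto(x,-y,-t)$, which we call the \emph{reversal},
preserves $(C)$. It exchanges the two fields, the folds $p_X$ and $p_Y$, and
the maps $P$ and $Q$. It therefore changes the signs of $\al$, $\be$ and $M$,
and turns Theorem~\ref{thmB} into the diagram of an unstable $\Gamma_0$.

\begin{remark}
Theorems~\ref{thmA} and~\ref{thmB} contain Theorems A and B of \cite{NTZ}.
Three points in the comparison need a comment.

First, the curves are written there as $\be_i(\al)$, although their
coefficients $k$ and $\ell$ depend on $Z$. Statement $(iv)$ makes this
dependence explicit. By Theorem~\ref{thmA}, one family with
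$\mu\in\ker d\eta(Z_0)$ covers a whole neighborhood of $Z_0$.

Second, the inequality displayed as $0<\be_3<\be_5$ in the arXiv version is a
misprint. Its regions and its proof use \eqref{order}.

Third, the spaces in \cite{NTZ} are introduced for $r\ge1$, but the cubic
remainders require more than $C^1$. If $X$ is smooth and $p_X=0$, adding
$\e|x|^{3/2}$ to $X^2$ is a $C^1$-small change. By \eqref{PQ} below, it
produces a term of order $\al^{5/2}$ in $\be_2=q_X-P(p_Y)$.
\end{remark}

\section{Preliminary results}\label{sec:prel}

Nothing in this section depends on the sign of $M$.

\subsection{Displacement function}

\begin{lemma}\label{lem:PQ}
Near $(0,Z_0)$ there are positive $C^1$ functions $\lambda_X,\lambda_Y$ of
$(x,Z)$ such that
\begin{equation}\label{PQ}
P'(x)=-\lambda_X(x)X^2(x),\qquad Q'(x)=-\lambda_Y(x)Y^2(x).
\end{equation}
Consequently $\ell$ and $k$ are negative $C^1$ functions of $Z$ and, uniformly
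in $Z$,
\begin{equation}\label{taylor}
P'(x)=2\ell(x-p_X)+\CO\big((x-p_X)^2\big),\quad
Q'(x)=2k(x-p_Y)+\CO\big((x-p_Y)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $T(x)$ be the time from $x$ to $P(x)$, and put $e=(1,0)$ and
$\Phi=D_z\varphi_X(T(x),x)$. Differentiating $\varphi_X(T(x),x)=P(x)e$ gives
$P'e=\Phi e+T'X(P(x))$. Take the determinant of both sides with the vector
$X(P(x))=\Phi X(x)$. This yields
\[
P'(x)\,X^2(P(x))=\det\Phi\cdot X^2(x).
\]
Since $\det\Phi>0$ and $X^2(P(x))<0$, the function
$\lambda_X=-\det\Phi/X^2(P(x))$ is positive, and it is $C^{r-1}$. Hence
$2\ell=-\lambda_X(p_X)\,\pa_xX^2(p_X)<0$. Expanding $X^2$ to first order at
$p_X$ gives \eqref{taylor}. The same computation applies to $Q$.
\end{proof}

We now fix the neighborhoods. Choose a small compact interval $J$ around $q$,
then a small interval $I=[-\delta,\delta]$, and then $\V$, so that
Lemma~\ref{lem:PQ} applies on $I\times\V$ and each $Z\in\V$ has the following
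properties.
\begin{itemize}
\item[(N1)] On $J$ we have $X^2,Y^2<0$, and $P(I),Q(I)\subset J$. On $I$ we
have $X^1>0>Y^1$ and $|f''|>|M|$. The functions $X^2$, $Y^2$ and $N$ have
positive derivative on $I$ and vanish at interior points $p_X$, $p_Y$ and $p$.
\item[(N2)] For $x\in[p_X,\delta]$, the arc of $X$ from $x$ to $P(x)$ lies in
$y>0$ except for its ends. For $x\in[p_Y,\delta]$, the arc of $Y$ from $Q(x)$
to $x$ lies in $y<0$ except for its ends. We call these \emph{upper} and
\emph{lower arcs}.
\end{itemize}
Property (N1) follows from $(C)$ by continuity, since for $Z_0$ we have
$f''(0)=2M$, $N(0)=0$ and $N'(0)=X^1\pa_xY^2-Y^1\pa_xX^2>0$. For (N2), an arc
of $X$ starting in $[p_X,\delta]$ has $\dot y\ge0$ initially and $\ddot y>0$
while it is near the origin. Afterwards it follows $\Gamma_0$ up to the
transversal $J$. The argument for $Y$ is the same.

By \eqref{PQ}, $P$ is strictly decreasing on $[p_X,\delta]$ and $Q$ is strictly
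decreasing on $[p_Y,\delta]$. In particular the set
$J'=\{w\in J: w>P(\delta),\ w>Q(\delta)\}$ contains a fixed neighborhood of $q$
for $Z$ near $Z_0$. By continuous dependence along the compact curve
$\Gamma_0$, the next property holds for every thin annulus $\A$, after
shrinking $\V$.
\begin{itemize}
\item[(N3)] $\A\cap\Sigma\subset I\cup J'$. The forward orbit of $X$ from any
point of $\A\cap\{y>0\}$, and the backward orbit of $Y$ from any point of
$\A\cap\{y<0\}$, reach $\Sigma$, and first do so in $I\cup J'$.
\end{itemize}

\subsection{Sliding dynamics}
Put $a=\min\{p_X,p_Y\}$ and $b=\max\{p_X,p_Y\}$. By (N1), all points of
$I\cup J$ outside $[a,b]$ are crossing points, and $X^2Y^2<0$ on $(a,b)$. If
$\al=0$, then $a=p=b$.

\begin{lemma}\label{lem:slide}
If $\al\ne0$, then $a<p<b$, and on $[a,b]$ the sliding velocity has the sign of
$\al(p-x)$. Moreover $p-p_X=\theta\al+\CO(\al^2)$, uniformly in $Z$.
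\end{lemma}

\begin{proof}
The value $N(p_X)=X^1Y^2$ has the sign of $-\al$, and $N(p_Y)=-Y^1X^2$ has the
sign of $\al$. So $p$ lies strictly between the folds. On $[a,b]$ the
denominator in \eqref{slide} has the sign of $-\al$, and $N$ has the sign of
$x-p$. Finally, with coefficients evaluated at $p_X$,
\[
0=N(p)=X^1\pa_xY^2\,(p-p_X-\al)-Y^1\pa_xX^2\,(p-p_X)+\CO(\al^2).\qedhere
\]
\end{proof}

\subsection{The extended displacement function}
Write $x\vee x'=\max\{x,x'\}$, and define on $[a,\delta]$
\[
G(x)=\big[q_X-P(x\vee p_X)\big]-\big[q_Y-Q(x\vee p_Y)\big].
\]
Then $G(a)=0$ and
\begin{equation}\label{G}
G(x)-\be=Q(x\vee p_Y)-P(x\vee p_X).
\end{equation}
The function $G$ is $C^1$ in $x$, because $P'(p_X)=Q'(p_Y)=0$. On $(a,b]$ its
derivative is $-P'$ if $\al>0$ and $Q'$ if $\al<0$. Thus
\begin{equation}\label{shape}
G'\text{ has the sign of }\al\text{ on }(a,b],\qquad
G=\be-f\text{ on }[b,\delta].
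\end{equation}
The reversal fixes $a,p,b$ and changes $G$ into $-G$.

We call $x\in[a,\delta]$ a \emph{root} if $G(x)=\be$. For $Z_0$ we have
$f(0)=f'(0)=0$, and $f''$ does not vanish on $I$, so $f$ has no zero in
$(0,\delta]$. Hence $a$, $b$ and all roots tend to $0$ as $Z\to Z_0$. We shrink
$\V$ so that $[a,b]\subset\A$ and, for every root $x$, we have $x<\delta$ and
the upper arc from $x\vee p_X$ and the lower arc to $x\vee p_Y$ lie in $\A$.

\begin{proposition}\label{prop}
Let $Z\in\V$.
\begin{itemize}
\item[$(a)$] Each root $x$ determines a trajectory $\Lambda_x\subset\A$. If
$x>b$, it is a crossing cycle. If $\al=0$ and $x=a$, it is a simple two-fold
cycle. If $\al\neq0$ and $x\le b$, it is
\[
\begin{array}{ll}
\text{a connection from $p_X$ to $p_Y$} & \text{for } x=a,\\
\text{a sliding connection from $p_X$ to $p_Y$} & \text{for } a<x<p,\\
\text{a connection between $p$ and the fold $b$} & \text{for } x=p,\\
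\text{a sliding cycle through the fold $b$} & \text{for } p<x<b,\\
\text{a critical crossing cycle through the fold $b$}\quad & \text{for } x=b.
\end{array}
\]
\item[$(b)$] There is no other cycle in $\A$.
\item[$(c)$] For a root $x>p$, the cycle $\Lambda_x$ is stable if $G'(x)<0$ and
unstable if $G'(x)>0$.
\item[$(d)$] If $x>b$ is a root and $G<\be$ elsewhere on $[b,\delta]$, then
$\Lambda_x$ has the properties of $\gamma_3$ in Theorem~\ref{thmB}.
\end{itemize}
\end{proposition}

\begin{proof}
Consider first the map $\Pi$ defined, for $x\in[p_Y,\delta]$, by
\[
Q(\Pi(x))=P(x\vee p_X),\qquad \Pi(x)\in[p_Y,\delta],
\]
whenever this equation has a solution. It is continuous and nondecreasing. By
\eqref{G} we have $Q(x)-Q(\Pi(x))=G(x)-\be$, and so
\begin{equation}\label{sign}
\Pi(x)-x\ \text{ has the sign of }\ G(x)-\be .
\end{equation}
For $x>b$, $\Pi$ is the usual return map. Near a root $x>b$ it is a local
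diffeomorphism.

By the reversal, it suffices to prove $(a)$, $(b)$ and $(c)$ for $\al\le0$.
Then $a=p_Y$ and $b=p_X$.

$(a)$ By \eqref{G}, $x$ is a root exactly when the upper arc from $x\vee p_X$
ends at the point of $J$ where the lower arc to $x$ begins. The two arcs then
form a trajectory from $x\vee p_X$ to $x$. It is closed if $x\ge b$, and it
joins the folds if $x=a$. If $a<x<b$, we continue it by sliding. By
Lemma~\ref{lem:slide}, it reaches $p_Y$ in finite time if $x<p$, rests at $p$
if $x=p$, and returns to $p_X$ in finite time if $x>p$.

$(b)$ Let $\gamma\subset\A$ be a cycle. It does not lie in $\Sigma$, because
sliding motion is monotone, and it meets $\Sigma$ by (N3). Each of its arcs in
$y>0$ starts at a point where $X^2\ge0$, hence in $[p_X,\delta]$, and so is an
upper arc. Each of its arcs in $y<0$ ends where $Y^2\ge0$, and so is a lower
arc. The two kinds alternate, since upper arcs end and lower arcs begin at the
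crossing points of $J$.

Motion along $\Sigma$ is confined to $[a,b]$. Therefore, after a lower arc
ending at $x$, the next upper arc starts at $x\vee p_X$, and the next lower arc
ends at $\Pi(x)$. The ends of the lower arcs of $\gamma$ thus form a periodic
orbit of $\Pi$. As $\Pi$ is nondecreasing, this orbit is a fixed point $x$. By
\eqref{sign}, $x$ is a root and $\gamma=\Lambda_x$.

$(c)$ The map $\Pi$ is defined near the root $x>p$. It is the return map there,
because the points of $(p,b)$ slide to $p_X$. A trajectory starting near
$\Lambda_x$ follows it until it arrives along a lower arc at a point near $x$.
This includes the case $x\le b$, since orbits near the segment $(p,b)$ fall
onto it from both sides. If $G'(x)<0$, then \eqref{sign} and monotonicity show
that $x$ attracts under $\Pi$, so $\Lambda_x$ is stable. If $G'(x)>0$, then
$x>b$ by \eqref{shape}, and in the same way $x$ attracts under $\Pi^{-1}$.

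$(d)$ Here $\al$ has either sign. For $w\in(x,\delta]$ we have
$Q(w)<P(w)<P(x)=Q(x)$. So $\Pi(w)$ is defined and lies in $(x,w)$, and the
iterates of $w$ converge to $x$. For $w<x$ close to $x$ we have $\Pi(w)<w$, so
the backward iterates converge to $x$.

The interior of $\Lambda_x$ meets $\Sigma$ in $(x,Q(x))$, and no orbit crosses
$\Lambda_x$. By (N3), an orbit that meets
$\operatorname{int}(\Lambda_x)\cap\A$ passes through $(x,\delta]$ or through
$(Q(\delta),Q(x))$. In the second case a lower arc takes it to $(x,\delta)$.
Hence it converges to $\Lambda_x$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

If $\eta(Z)=(0,0)$, then $a$ is a root and $\Lambda_a$ is a simple two-fold
cycle. It is elementary by (N1). Conversely, a two-fold in $\A$ forces $\al=0$.
By Proposition~\ref{prop}, a cycle in $\A$ through it must be $\Lambda_a$, so
$\be=G(a)=0$. This proves $(i)$.

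For $(ii)$ we give two perturbations. Adding $(0,\e)$ to $Y$ gives
$\pa_\e\al=-1/\pa_xY^2(p_Y)\ne0$. Next replace $X$ by $X+\e yX^\perp$, where
$X^\perp=(-X^2,X^1)$. This changes neither $p_X$, $p_Y$ nor $q_Y$. Let $v(t)$,
$0\le t\le T$, be the derivative at $\e=0$ of the solution going from $p_X$ to
$q_X$. Then $\dot v=DX\,v+yX^\perp$, so $w=\det(v,X)$ satisfies
\[
\dot w=(\operatorname{div}X)\,w-y\,\|X\|^2,\qquad w(0)=0 .
\]
Since $y>0$ along the arc, $w(T)<0$. As in Lemma~\ref{lem:PQ}, we have
$X^2(q_X)\,\pa_\e q_X=w(T)$. Thus $\pa_\e\al=0$ and $\pa_\e\be>0$. The two
perturbations have independent images under $d\eta(Z)$. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Statement $(i)$ follows from (N1), (N3) and Lemma~\ref{lem:slide}.

Since $M>0$, we have $f''>M$ on $I$. The inequalities
$f'(-\delta)<0<f'(\delta)$ and $f(\delta)>0$ hold for $Z_0$, and hence on $\V$
after shrinking it. So $G(\delta)<\be$, and $f'$ has a single zero $c$ in $I$.
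Both $c$ and $p$ are simple zeros, so they are $C^1$ functions of $Z$. Define
\begin{equation}\label{betas}
\begin{gathered}
\be_1=\be-f(c),\qquad \be_2=q_X-P(p_Y),\qquad \be_4=q_X-P(p),\\
\be_3=Q(p_X)-q_Y,\qquad \be_5=Q(p)-q_Y .
\end{gathered}
\end{equation}
By \eqref{shape}, $G''<0$ on $(b,\delta]$, and $G'(b)$ has the sign of $\al$
(it vanishes if $\al=0$). This determines the graph of $G$, shown in
Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize]
\draw[->] (0,0)--(5.8,0) node[right]{$x$};
\draw[->] (0,-0.6)--(0,2.3) node[above]{$G$};
\draw[thick,domain=0:1.5] plot(\x,{0.4*\x*\x});
\draw[thick,domain=1.5:5.4,samples=50]
  plot(\x,{0.4*\x*\x-0.8*(\x-1.5)*(\x-1.5)});
\node[below left] at (0,0){$a$};
\draw[dashed] (0.95,0) node[below]{$p$}--(0.95,0.361)--(0,0.361)
  node[left]{$\be_4$};
\draw[dashed] (1.5,0) node[below]{$b$}--(1.5,0.9)--(0,0.9)
  node[left]{$\be_2$};
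\draw[dashed] (3,0) node[below]{$c$}--(3,1.8)--(0,1.8) node[left]{$\be_1$};
\node at (4.8,2.1){$\al>0$};
\begin{scope}[shift={(8.2,1.7)},xscale=1.5]
\draw[->] (0,0)--(2.6,0) node[right]{$x$};
\draw[->] (0,-2.3)--(0,0.6) node[above]{$G$};
\draw[thick,domain=0:1.5] plot(\x,{-0.5*\x*\x});
\draw[thick,domain=1.5:2.2] plot(\x,{-0.5*\x*\x+0.25*(\x-1.5)*(\x-1.5)});
\node[above left] at (0,0){$a$};
\draw[dashed] (0.9,0) node[above]{$p$}--(0.9,-0.405)--(0,-0.405)
  node[left]{$\be_5$};
\draw[dashed] (1.5,0) node[above]{$b$}--(1.5,-1.125)--(0,-1.125)
  node[left]{$\be_3$};
\node at (2.3,-0.8){$\al<0$};
\end{scope}
\end{tikzpicture}
\caption{The graph of $G$. Table~\ref{tab} lists its intersections with the
horizontal line at height $\be$.}\label{fig}
\end{figure}

\emph{The case $\al>0$.} Here $b<c<\delta$, with $G'>0$ on $(a,c)$ and $G'<0$
on $(c,\delta]$. At the points $a<p<b<c$ the function $G$ takes the values
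$0<\be_4<\be_2<\be_1$. For $\be>\be_1$ there is no root. For $\be=\be_1$ the
only root is $c$, which gives $\gamma_3$. For $\be<\be_1$ there is exactly one
root in $(c,\delta)$, which gives $\gamma_1$. There is one more root, in
$[a,c)$, exactly when $0\le\be<\be_1$. Its position relative to $a,p,b$ is that
of $\be$ relative to $0,\be_4,\be_2$. Proposition~\ref{prop} now gives the
first block of Table~\ref{tab}.

\emph{The case $\al\le0$.} Here $G'<0$ on $(a,\delta]$. So there is no root for
$\be>0$ and exactly one for $\be\le0$. If $\al=0$, it is $a$ for $\be=0$ and
exceeds $b$ for $\be<0$. If $\al<0$, then at the points $a<p<b$ the function
$G$ takes the values $0>\be_5>\be_3$, which locate the root.
Proposition~\ref{prop} gives the other two blocks.

The cycle $\gamma_1$ comes from the largest root, so the points of $I$ to the
left of that root are in its exterior. The singularities are such points. Each
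other listed object contains such a point and does not meet $\gamma_1$. This
proves \eqref{order} and $(ii)$.

\emph{The expansions.} Integrating \eqref{taylor} and using
Lemma~\ref{lem:slide} in \eqref{betas} gives the expansions of
$\be_2,\dots,\be_5$. For $\be_1$, put $\xi=c-p_X$. Since $f'(p_X)=\CO(\al)$ and
$f''>M$, we have $\xi=\CO(\al)$. By \eqref{taylor}, the equation $f'(c)=0$
reads $\ell\xi-k(\xi-\al)=\CO(\al^2)$. Hence $\xi=-k\al/L+\CO(\al^2)$ and
\[
\be_1=-\ell\xi^2+k(\xi-\al)^2+\CO(\al^3)=\frac{k\ell}{L}\al^2+\CO(\al^3).
\]
This proves $(iii)$.

\emph{The curves.} Since $\be_i=\CO(\al^2)$, we have $d\be_i(Z_0)=0$. So the
derivative of $\be-\be_i(Z_{\al,\be,\mu})$ with respect to $\be$ equals $1$ at
the origin. By the Implicit Function Theorem, near the origin this function has
the sign of $\be-\hat\be_i(\al;\mu)$, where $\hat\be_i$ is $C^1$ and
$\hat\be_i=\be_i(Z_{\al,\hat\be_i,\mu})=\CO(\al^2)$. The coefficients in
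$(iii)$ are $C^1$ in $Z$, so evaluating them at $Z_{0,0,\mu}$ changes them by
$\CO(\al)$. The expansions therefore hold for $\hat\be_i$. They imply
\eqref{order}, because $k<\ell<0$ and $0<\theta<1$. This proves $(iv)$. \qed

\section{Piecewise Hamiltonian example}\label{sec:ex}

It is shown in \cite[Section~7]{NTZ} that the family
\[
X=(1-y,\;x-8x^3),\qquad Y=\big(-1-y,\;(x-\al)(1+\al-2\be-3x)\big)
\]
satisfies $\eta=(\al,\be)$, with $q=1/2$ at the origin of the parameter plane.
Both fields have zero divergence, so $\det\Phi=1$ in Lemma~\ref{lem:PQ}. For
$\al=\be=0$ we have $X^2(q)=-1/2$ and $Y^2(q)=-1/4$. This gives $\ell=-1$,
$k=-2$ and $L=1$, and also $\theta=1/2$. Up to terms of order $\al^3$, the five
curves are
\[
\hat\be_1=2\al^2,\quad \hat\be_2=\al^2,\quad \hat\be_3=-2\al^2,\quad
\hat\be_4=\tfrac14\al^2,\quad \hat\be_5=-\tfrac12\al^2 .
\]

\section{Conclusion and further directions}\label{sec:end}

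The argument has two parts. Proposition~\ref{prop} translates roots of $G=\be$
into cycles and connections, using the geometry of the two folds. The sign of
$M$ then fixes the shape of $G$. When $M=0$, the translation uses only that the
roots stay close to the origin, which holds if $\Gamma_0$ is an isolated cycle.
It would be interesting to obtain the diagrams of such degenerate two-fold
cycles from the graph of $G$, and to find a similar function for polycycles
through several folds.

\begin{thebibliography}{99}

\bibitem{AGN} K.~S. Andrade, O.~M.~L. Gomide and D.~D. Novaes,
\emph{Bifurcation diagrams of global connections in Filippov systems},
arXiv:1905.11950.

\bibitem{BBCK} M.~di Bernardo, C.~J. Budd, A.~R. Champneys and P.~Kowalczyk,
\emph{Piecewise-smooth Dynamical Systems: Theory and Applications}, Springer,
2008.

\bibitem{CLL} X.~Chen, J.~Li and T.~Li, \emph{Crossing-sliding bifurcations in
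planar $\mathbb{Z}_2$-symmetric Filippov systems}, arXiv:2512.15336.

\bibitem{D} G.~F.~D. Duff, \emph{Limit-cycles and rotated vector fields}, Ann.
of Math. 57 (1953), 15--31.

\bibitem{FC} Z.~Fang and X.~Chen, \emph{Classifications and bifurcations of
tangent points and their loops of planar piecewise-smooth systems},
arXiv:2404.19450.

\bibitem{F} A.~F. Filippov, \emph{Differential Equations with Discontinuous
Righthand Sides}, Kluwer, 1988.

\bibitem{FPT} E.~Freire, E.~Ponce and F.~Torres, \emph{On the critical crossing
cycle bifurcation in planar Filippov systems}, J. Differential Equations 259
(2015), 7086--7107.

\bibitem{GST} M.~Guardia, T.~M. Seara and M.~A. Teixeira, \emph{Generic
bifurcations of low codimension of planar Filippov systems}, J. Differential
Equations 250 (2011), 1967--2023.

\bibitem{KRG} Yu.~A. Kuznetsov, S.~Rinaldi and A.~Gragnani,
\emph{One-parameter bifurcations in planar Filippov systems}, Internat. J.
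Bifur. Chaos 13 (2003), 2157--2188.

\bibitem{LHZ} F.~Liang, M.~Han and X.~Zhang, \emph{Bifurcation of limit cycles
from generalized homoclinic loops in planar piecewise smooth systems}, J.
Differential Equations 255 (2013), 4403--4436.

\bibitem{NTZ} D.~D. Novaes, M.~A. Teixeira and I.~O. Zeli, \emph{The generic
unfolding of a codimension-two connection to a two-fold singularity of planar
Filippov systems}, Nonlinearity 31 (2018), 2083--2104; arXiv:1707.08162.

\bibitem{WHW} F.~Wu, L.~Huang and J.~Wang, \emph{Bifurcation of the critical
crossing cycle in a planar piecewise smooth system with two zones}, Discrete
Contin. Dyn. Syst. Ser. B 27 (2022).

\end{thebibliography}

\end{document}
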